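\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\zzd}{{\mathbb{Z}^d}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LP}{\mathbb{L}_p}
\newcommand{\KP}{\mathbb{K}_p}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\title{Strong Transitivity of Group Cellular Automata:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castronuovo, Dennunzio and Margara recently characterized the strongly transitive group cellular automata. They also showed that, in each fixed dimension, the property is decidable in time polynomial in the order of the group, the number of neighbors and the radius. We give a short proof of both results by elementary linear algebra. The main step is a single identity between determinants. It also bounds the time that a cylinder needs to cover the whole space. As a result, deciding strong transitivity comes down to one linear system for each prime dividing the order of the group, and no polynomial has to be factored. This answers a question of the same authors.
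\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{group cellular automaton} (GCA) over a finite group $G$ is a continuous endomorphism of $G^\zzd$ that commutes with the shifts. It is \emph{strongly transitive} when the forward images of each non-empty open set cover $G^\zzd$. This property was characterized for cyclic alphabets in~\cite{MM99} and studied for abelian alphabets in~\cite{DFGM20}. For $d=1$ it was ruled out for non-abelian alphabets in~\cite{CDM25}.

The general case was settled by Castronuovo, Dennunzio and Margara~\cite{CDM}. They split a GCA over an abelian group into linear components over groups $(\mathbb Z/p\mathbb Z)^n$, each described by a matrix $A$ of Laurent polynomials. Their main theorem says that a GCA is strongly transitive exactly when its alphabet is abelian and, in each component, $\det(A)\neq0$ and the characteristic polynomial $\chi_A$ has no monic irreducible factor with unit constant term. It also says that this can be checked in polynomial time for fixed $d$. The proof uses the Garden of Eden theorem, the open mapping theorem for compact groups, Pontryagin duality, integrality over noetherian domains, and Lenstra's factorization algorithm~\cite{Lenstra}.

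The criterion has an older counterpart. Krzy\.zewski~\cite{Krz} proved that a surjective toral endomorphism is exact if and only if its characteristic polynomial has no non-constant monic integer factor with constant term $\pm1$; see~\cite{AT} for the formulation in terms of strong transitivity. Leuridan~\cite{Leuridan} recently gave a more elementary proof for tori, based on the structure of subgroups of Euclidean space.

Here we prove the theorem of~\cite{CDM} in full without any of the five tools listed above. Apart from basic facts on groups and matrices, we need only Gauss's lemma and the Cayley--Hamilton theorem.

\medskip\noindent
\textbf{Our contributions.}
Let $\F$ be a GCA, and let $U_\ell$ be the subgroup of configurations that are trivial on the box of radius $\ell$. The whole proof is a study of the equation $\F^m(U_\ell)=G^\zzd$.
\begin{itemize}
\item The equation forces $G$ to be abelian, because configurations with disjoint supports commute (Theorem~\ref{thm:nonabelian}).
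\item For abelian $G$, it holds if and only if it holds modulo each prime. Thus the quotients $G/pG$ can replace the recursive decomposition, whose correctness follows just as quickly (Theorem~\ref{thm:decomposition}).
\item For a linear automaton, it fails if and only if $aA^m$ has radius at most $\ell$ for some row vector $a\neq0$. If $g$ is the minimal polynomial of $a$, then $g(0)^m$ divides a non-zero determinant formed from $aA^m,aA^{m+1},\dots$ This bounds $m$ unless $g(0)$ is zero or a unit (Lemma~\ref{lem:growth}).
\item The bound reduces the decision problem to Gaussian elimination (Theorem~\ref{thm:complexity}). This answers the first open question of~\cite[Section~7]{CDM}, which asks whether a complete factorization of $\chi_A$ can be avoided.
\end{itemize}
Lemmas~\ref{lem:cover} and~\ref{lem:witness} and the pairing~\eqref{eq:pairing} are adapted from~\cite{CDM}. We prove them again, so that no result of that paper is assumed.

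\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} restates strong transitivity in terms of the subgroups $U_\ell$. Sections~\ref{sec:nonabelian} and~\ref{sec:decomposition} reduce the problem to linear automata, and Section~\ref{sec:linear} completes the characterization. The algorithm is in Section~\ref{sec:complexity}, and Section~\ref{sec:conclusions} closes with two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group cellular automata}

Fix $d\geq1$ and a finite group $G$ of order $N$ with identity $e$. Let $X=G^\zzd$, a compact group in the product topology. A GCA $\F:X\to X$ is given by a homomorphism $f:G^k\to G$, its \emph{local rule}, and by distinct \emph{neighbors} $v_1,\dots,v_k\in\zzd$:
\[
\F(c)_v=f(c_{v+v_1},\dots,c_{v+v_k})=h_1(c_{v+v_1})\cdots h_k(c_{v+v_k}).
\]
Here $h_j:G\to G$ is the restriction of $f$ to the $j$-th factor. The \emph{radius} of $\F$ is $\varrho=\max_j\|v_j\|_\infty$. For an integer $\ell\geq0$ put
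\[
B_\ell=\{v\in\zzd:\ \|v\|_\infty\leq\ell\},\qquad U_\ell=\{c\in X:\ c_v=e\text{ for all }v\in B_\ell\}.
\]
The normal subgroup $U_\ell$ has finitely many cosets, the \emph{cylinders} on $B_\ell$. As $\ell$ varies, they form a basis of the topology.

\subsection{Strong transitivity}

\begin{definition}
$\F$ is \emph{strongly transitive} if, for all $y\in X$ and all non-empty open $U\subseteq X$, there is $m\geq0$ with $y\in\F^m(U)$.
\end{definition}

The next lemma is a form of~\cite[Lemma~1]{CDM}. Related statements appear in~\cite{AT,DFGM20}.

\begin{lemma}\label{lem:cover}
$\F$ is strongly transitive if and only if, for each $\ell\geq0$, we have $\F^m(U_\ell)=X$ for all sufficiently large $m$.
\end{lemma}
\begin{proof}
If $\F^m$ maps $U_\ell$ onto $X$, then it maps each coset of $U_\ell$ onto $X$. This gives the ``if'' part.

Conversely, let $\F$ be strongly transitive; we may assume $N>1$. Each point is reached from an open set not containing it, so $\F$ is surjective. Each of the finitely many cosets of $U_\ell$ meets some $\Ker(\F^m)$, and these kernels increase with $m$. So for all large $m$ we have $X=\Ker(\F^m)\,U_\ell$, whence $X=\F^m(X)=\F^m(U_\ell)$.
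\end{proof}

\section{Non-abelian alphabets}\label{sec:nonabelian}

\begin{theorem}\label{thm:nonabelian}
If $\F$ is strongly transitive, then $G$ is abelian.
\end{theorem}
\begin{proof}
Take $m$ with $\F^m(U_0)=X$. A configuration $c$ that is trivial outside the origin commutes with every element of $U_0$, so $\F^m(c)$ is central in $X$. Shifting, we get the same for configurations that are trivial outside any one cell. These generate a dense subgroup of $X$, and the center is closed. Hence all of $\F^m(X)=X$ is central.
\end{proof}

\section{A decomposition by primes}\label{sec:decomposition}

Let $G$ be abelian, written additively, and let $s\geq0$ be an integer. Since $\F(sX)\subseteq sX$, the map $\F$ induces GCAs on $sX=(sG)^\zzd$ and on $X/sX=(G/sG)^\zzd$, with the same neighbors.

\begin{theorem}\label{thm:decomposition}
For abelian $G$ and any fixed $s\geq0$, the following are equivalent:
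\begin{itemize}
\item[(1)] $\F$ is strongly transitive;
\item[(2)] the GCA induced over $G/pG$ is strongly transitive for each prime $p\mid N$;
\item[(3)] the GCAs induced over $sG$ and over $G/sG$ are strongly transitive.
\end{itemize}
\end{theorem}
\begin{proof}
Let $Y=\F^m(U_\ell)$. For the GCAs on $sX$ and $X/sX$, the role of $U_\ell$ is played by $sU_\ell$ and $(U_\ell+sX)/sX$, whose $m$-th images are $sY$ and $(Y+sX)/sX$. By Lemma~\ref{lem:cover}, it is enough to check that
\begin{align}
Y=X&\iff Y+pX=X\text{ for each prime }p\mid N,\label{eq:primes}\\
Y=X&\iff sY=sX\text{ and }Y+sX=X.\label{eq:split}
\end{align}
Both forward implications are trivial. The converse in~\eqref{eq:primes} is Nakayama's argument: multiplication by each prime $p\mid N$ is onto on $X/Y$, hence so is multiplication by $N$, which is the zero map. For the converse in~\eqref{eq:split}, note that $X=Y+sX=Y+sY=Y$.
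\end{proof}

Condition (3) serves only to recover the formulation of~\cite{CDM}. The procedure {\tt PowerDecomp} of that paper starts from $\F$. As long as some GCA in its list has a non-trivial alphabet $H$ that is not elementary abelian, it picks a prime $p$ dividing $|H|$ and replaces that GCA by those induced over $pH$ and $H/pH$. It stops because $0\neq pH\neq H$. We call the GCAs in the final list the \emph{components} of $\F$.

\section{Linear GCAs over $(\mathbb Z/p\mathbb Z)^n$}\label{sec:linear}

\subsection{Matrices and linear forms}

Let $G=\Fp^n$ with $p$ prime and $n\geq1$, its elements being columns. Let $\LP=\Fp[x_1^{\pm1},\dots,x_d^{\pm1}]$, with fraction field $\KP$. The ring $\LP$ has unique factorization, and its units are the non-zero scalar multiples of the monomials $x^u$, $u\in\zzd$. We can write $\F(c)_v=\sum_{u\in B_\varrho}A_uc_{v+u}$ with $A_u\in M_n(\Fp)$. The \emph{matrix} of $\F$ is $A=\sum_uA_ux^{-u}\in M_n(\LP)$. The polynomial $\chi_A(t)=\det(tI-A)$ does not depend on the basis of $G$.

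For $z\in\LP[t]$, the \emph{radius} $\|z\|$ is the least $\ell\geq0$ such that each $x^u$ occurring in $z$ has $u\in B_\ell$. For a vector or a matrix we take the maximum over the entries. Thus $\|A\|\leq\varrho$, $\|z+z'\|\leq\max(\|z\|,\|z'\|)$ and $\|zz'\|\leq\|z\|+\|z'\|$. We use two standard facts.
\begin{itemize}
\item[(F1)] By Gauss's lemma, the monic factors of $\chi_A$ in $\KP[t]$ lie in $\LP[t]$.
\item[(F2)] When non-zero elements of $\LP[t]$ are multiplied, their largest exponents of $x_i$ add up, and so do their smallest ones. Hence the difference $w_i(z)$ between the largest and the smallest exponent of $x_i$ in $z$ satisfies $w_i(zz')=w_i(z)+w_i(z')$. Also $0\leq w_i(z)\leq2\|z\|$.
\end{itemize}

\begin{definition}
$A$ is \emph{admissible} if $\det(A)\neq0$ and $\chi_A$ has no monic irreducible factor in $\KP[t]$ whose constant term is a unit of $\LP$.
\end{definition}

Elements of $\LP^n$ will be rows. A row $a=\sum_va_vx^{-v}$, with coefficients $a_v\in\Fp^{1\times n}$, defines the linear form $\langle a,c\rangle=\sum_va_vc_v$ on $X$. The forms that depend only on the cells in $B_\ell$ are exactly those given by the rows with $\|a\|\leq\ell$. Moreover,
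\begin{equation}\label{eq:pairing}
\langle a,\F(c)\rangle=\sum_{v,u}a_vA_uc_{v+u}=\langle aA,c\rangle.
\end{equation}

\begin{lemma}\label{lem:forms}
$\F^m(U_\ell)\neq X$ if and only if $\|aA^m\|\leq\ell$ for some non-zero $a\in\LP^n$.
\end{lemma}
\begin{proof}
The subspace $\F^m(U_\ell)$ is compact, hence closed. It is therefore proper if and only if its projection to one of the finite-dimensional spaces $G^{B_R}$ is proper, that is, if and only if $\langle a,\cdot\rangle$ vanishes on it for some $a\neq0$. By~\eqref{eq:pairing}, this says that $\langle aA^m,\cdot\rangle$ vanishes on $U_\ell$, which means $\|aA^m\|\leq\ell$.
\end{proof}

\subsection{The powers of a matrix}

The following lemma is the main step. The identity~\eqref{eq:det} in its proof is a matrix form of the classical formula for the Casoratian of a linear recurrence.

\begin{lemma}\label{lem:growth}
If $A$ is admissible and $0\neq a\in\LP^n$, then $m\leq2n\,(\|aA^m\|+n\varrho)$ for all $m\geq0$.
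\end{lemma}
\begin{proof}
Let $g\in\KP[t]$ be the monic polynomial of least degree $r$ with $a\,g(A)=0$. By the Cayley--Hamilton theorem $g$ divides $\chi_A$, and $1\leq r\leq n$. By (F1) and admissibility, $g(0)$ is a non-empty product of non-zero non-units of $\LP$. It thus has at least two terms, so $w_i(g(0))\geq1$ for some $i$.

Let $T$ be the $r\times n$ matrix with rows $a,aA,\dots,aA^{r-1}$. The relation $a\,g(A)=0$ gives $TA=CT$, where $C$ is the companion matrix of $g$ and $\det(C)=\pm g(0)$. Hence $TA^m=C^mT$. By the minimality of $r$, the matrix $T$ has a non-zero $r\times r$ minor $\Delta_0\in\LP$. The minor of $TA^m$ on the same columns is
\begin{equation}\label{eq:det}
\Delta_m=\pm\,g(0)^m\,\Delta_0 .
\end{equation}
The rows of $TA^m$ are $(aA^m)A^j$ with $0\leq j<r$, so they have radius at most $\|aA^m\|+n\varrho$. By (F2),
\[
m\leq w_i(\Delta_m)\leq2\|\Delta_m\|\leq2n\,(\|aA^m\|+n\varrho).\qedhere
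\]
\end{proof}

For the converse we use the construction from the easy direction of~\cite[Theorem~5]{CDM}.

\begin{lemma}\label{lem:witness}
If $A$ is not admissible, then there are $b\in\LP^n$ and $Q\in M_n(\LP)$ such that $bQ^m\neq0$ and $bQ^mA^m\in\{0,b\}$ for all $m\geq1$.
\end{lemma}
\begin{proof}
There is a monic irreducible factor $g=\sum_jg_jt^j$ of $\chi_A$ such that $g=t$ or $g_0$ is a unit. The roots of $g$ are eigenvalues of $A$, so $g(A)$ is singular. Clearing denominators, we find $0\neq b\in\LP^n$ with $b\,g(A)=0$. If $g=t$, take $Q=I$. Otherwise take $Q=-g_0^{-1}\sum_{j\geq1}g_jA^{j-1}$. Then $Q$ commutes with $A$ and $bQA=b$, so $bQ^mA^m=b\neq0$.
\end{proof}

\subsection{Characterization of strongly transitive GCAs}

\begin{theorem}\label{thm:linear}
A GCA over $\Fp^n$ is strongly transitive if and only if its matrix $A$ is admissible.
\end{theorem}
\begin{proof}
If $A$ is admissible, Lemmas~\ref{lem:forms} and~\ref{lem:growth} give
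\begin{equation}\label{eq:time}
\F^m(U_\ell)=X\qquad\text{whenever }m>2n(\ell+n\varrho).
\end{equation}
If it is not, take $b$ and $Q$ from Lemma~\ref{lem:witness}. Lemma~\ref{lem:forms} with $a=bQ^m$ gives $\F^m(U_{\|b\|})\neq X$ for all $m\geq1$. In both cases Lemma~\ref{lem:cover} concludes the proof.
\end{proof}

We now return to arbitrary alphabets. The equivalence of (1) and (3) below is the characterization in~\cite[Corollary~4]{CDM}.

\begin{corollary}\label{cor:main}
For a GCA $\F$ over any finite group $G$, in any dimension, the following are equivalent:
\begin{itemize}
\item[(1)] $\F$ is strongly transitive;
\item[(2)] $G$ is abelian, and for each prime $p\mid N$ the GCA induced over $G/pG$ has an admissible matrix;
\item[(3)] $G$ is abelian, and each component of $\F$ with non-trivial alphabet has an admissible matrix.
\end{itemize}
In that case $\F^m$ maps each cylinder on $B_\ell$ onto $X$ as soon as $m>2\nu(\ell+\nu\varrho)$, where $\nu=\log_2N$.
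\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:nonabelian}, \ref{thm:decomposition} and~\ref{thm:linear}; for (3), use Theorem~\ref{thm:decomposition} at each splitting. The last claim follows from~\eqref{eq:primes} and~\eqref{eq:time}, since $\dim_{\Fp}G/pG\leq\nu$.
\end{proof}

\section{Computational complexity}\label{sec:complexity}

\textbf{Input and cost model.}
As in~\cite{CDM}, the input consists of the multiplication table of $G$, the tables of $h_1,\dots,h_k$, and the neighbors. Table lookups, operations in $\Fp$, and integer additions and comparisons have unit cost.

\medskip\noindent
\textbf{The decision procedure.}
To obtain a finite test, it remains to bound the objects constructed in Lemma~\ref{lem:witness}.

\begin{lemma}\label{lem:size}
In Lemma~\ref{lem:witness} one can take $\|b\|\leq2n^2\varrho$ and $\|Q\|\leq3n\varrho$.
\end{lemma}
\begin{proof}
The cofactor $\chi_A/g\in\LP[t]$ is monic, so its largest exponent of $x_i$ is at least $0$ and its smallest is at most $0$. By (F2), $\|g\|\leq\|\chi_A\|\leq n\varrho$. Hence $\|g(A)\|\leq2n\varrho$. As a unit has the same radius as its inverse, also $\|Q\|\leq3n\varrho$. By Cramer's rule, $b\,g(A)=0$ has a non-zero solution whose entries are zero or, up to sign, minors of $g(A)$, the empty minor being $1$. This solution has $\|b\|\leq2n^2\varrho$.
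\end{proof}

\begin{algorithm}[ht]
\caption{Deciding strong transitivity by linear algebra}\label{alg:test}
\KwIn{A GCA $\F$ of radius $\varrho$ over a group $G$ of order $N$}
\lIf{$G$ is not abelian}{\KwRet{\tt false}}
\ForEach{prime $p\mid N$}{
  $n\gets\dim_{\Fp}G/pG$\;
  $A\gets$ the matrix of the GCA induced over $G/pG$\;
  $\ell\gets2n^2\varrho$,\quad $m\gets2n(\ell+n\varrho)+1$,\quad $R\gets\ell+3n\varrho m$\;
  \If{some non-zero $a\in\LP^n$ has $\|a\|\leq R$ and $\|aA^m\|\leq\ell$}{\KwRet{\tt false}\;}
}
\KwRet{\tt true}\;
\end{algorithm}

\begin{theorem}\label{thm:complexity}
Algorithm~\ref{alg:test} returns {\tt true} exactly when $\F$ is strongly transitive. For fixed $d$, its running time is polynomial in $N$, $k$ and $\varrho$.
\end{theorem}
\begin{proof}
\emph{Correctness.} If $A$ is admissible, Lemma~\ref{lem:growth} shows that the required row $a$ does not exist. If it is not, $a=bQ^m$ is such a row by Lemmas~\ref{lem:witness} and~\ref{lem:size}. So the algorithm checks condition (2) of Corollary~\ref{cor:main}.

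\emph{Computing the matrices.} Checking commutativity takes $O(N^2)$ operations. For each $p$, list $pG$ by repeated doubling. Then adjoin $n$ elements of $G$, each outside the subgroup generated so far, and label every element reached with its coordinates modulo $pG$. This gives a basis of $G/pG$ in $O(N\log p+Nn)$ operations, and the matrices of the $h_j$ are read off in $O(kn^2)$ more. The product of the numbers $p^n$ divides $N$, so the total so far is $O(N^2+kN)$.

\emph{The test.} Take as unknowns the $n(2R+1)^d$ coefficients of a row $a$ of radius at most $R$. The condition $\|aA^m\|\leq\ell$ says that the coefficients of $aA^m$ indexed by $B_{R+m\varrho}\setminus B_\ell$ vanish. This is a homogeneous linear system over $\Fp$, in which the numbers of equations and of unknowns are at most
\[
D=n(2R+2m\varrho+1)^d=O\big(n^{4d+1}(\varrho+1)^{2d}\big).
\]
Its entries are coefficients of $A^m$, which is computed by naive multiplication in $O(mnD^2)$ operations. Gaussian elimination then decides in $O(D^3)$ operations whether there is a non-zero solution. Both $n$ and the number of primes are at most $\log_2N$, so all the tests together take time polynomial in $\log N$ and $\varrho$.
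\end{proof}

\noindent
\textbf{The variant with factorization.}
We do not claim that Algorithm~\ref{alg:test} is faster than factoring. If a factoring routine is available, condition (2) of Corollary~\ref{cor:main} can also be tested directly, as is done for each component in~\cite{CDM}. Berkowitz's algorithm~\cite{Berkowitz} computes $\chi_A$ with $O(n^4)$ ring operations on polynomials of degree at most $n$ in the entries of $A$. These have radius at most $n\varrho$, so each operation costs $O(d(2n\varrho+1)^{2d})$. One then factors $(x_1\cdots x_d)^{n\varrho}\chi_A$ in $\Fp[x_1,\dots,x_d,t]$, and checks that each irreducible factor involving $t$ has at least two terms free of $t$. The total is
\[
O\big(N^2+kN+kd(\log N)^2+d(\log N)^4(2\varrho\log_2N+1)^{2d}\big)
\]
operations plus one factorization for each prime $p\mid N$. This recovers the explicit bound of~\cite[Theorem~7]{CDM}.

\section{Conclusions}\label{sec:conclusions}

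Once strong transitivity is written as $\F^m(U_\ell)=X$, the reduction to linear automata takes a few lines of group theory. In the linear case, the identity~\eqref{eq:det} explains why the constant terms of the factors of $\chi_A$ are what matters. The same identity gives a covering time linear in $\ell$ and a decision procedure without factorization. Two quantitative questions are left.
\begin{itemize}
\item What is the best dependence on $n$ in the covering time~\eqref{eq:time}?
\item We made no attempt to optimize $\ell$, $m$ and $R$. How small can the linear system in Algorithm~\ref{alg:test} be made?
\end{itemize}

\end{document}
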